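\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{property}{Property}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newtheorem{Example}{Example}
\newtheorem{Remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Affine surfaces with more than one $\C$-fibration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the $GML$ invariant of Bandman and Makar-Limanov for every smooth affine surface, and deduce their conjecture on surfaces with two double fibers. We also classify the normal affine surfaces which carry more than one $\C$-fibration, with affine or projective base. The number of $\C$-fibrations of a normal affine surface is $0$, $6$, a power of $2$, or infinite, and all these values occur.
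\end{abstract}

\maketitle

\section{Introduction}

A smooth affine surface of negative logarithmic Kodaira dimension is fibered by affine lines, and it is natural to ask whether the fibration is unique. For fibrations over affine curves the answer is classical. They come from $\C^+$-actions, so they are detected by the ring $ML(S)$ of functions invariant under all such actions. A normal affine surface without non-constant units has two of them exactly when it can be completed by a chain of rational curves (\cite{Gi}, \cite{Be}, \cite{Du1}). Fibrations over $\BP^1$ are not seen by $ML(S)$. They can come in large families (\cite{Du3}), and a surface without $\C^+$-actions can have several of them (\cite{Du2}).

In this paper we answer the uniqueness question with no restriction on the base or on the fibers.

We first recall the invariant introduced for this purpose by Bandman and Makar-Limanov \cite{BML}. A derivation $\partial$ of the field $\C(S)$ is a generalized locally nilpotent derivation ($glnd$) if, for some $f\in\C(S)$ with $\partial f=0$, it restricts to a locally nilpotent derivation of $\CO(S)[f]$. The field $GML(S)$ is the intersection of the kernels of all $glnd$. It is $\C(S)$, the function field of a curve, or $\C$. The difficulty is to separate the last two cases.

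For smooth $S$ the following was known. If $S$ has an affine open subset $U$ with $ML(U)=\C$, then $GML(S)=\C$ (\cite{BML}, Property 2). For a $\BQ$-homology plane, $GML(S)$ is the field of fractions of $ML(S)$ (\cite{GMMR}, \cite{BML}). A fibration onto $\C$ (resp.\ $\BP^1$) with irreducible fibers, at least two (resp.\ three) of them multiple, is unique (\cite{GM}, Theorem 4.1). The main theorem of \cite{BML} proves uniqueness for one surface fibered over $\BP^1$ with two double fibers, and Conjecture 1 there predicts the same for a series of similar surfaces.

In Section \ref{prop} we attach a rational number $\delta(E)$ to each component $E$ of a fiber. It can be read off from the weighted graph of the completed fiber.

In Section \ref{two} we prove the main result, Theorem \ref{main}. A normal affine surface with a $\C$-fibration has a second one if and only if, after some components of fibers are deleted, it becomes a cyclic quotient of $\C^2$, a cyclic quotient of $\{xy=w^s-1\}$, or a non-cyclic quotient of the affine quadric, as listed in Definition \ref{standard}.

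In Section \ref{smooth} we compute $GML(S)$ for all smooth affine surfaces (Theorem \ref{gml}). The sufficient condition of \cite{BML} quoted above turns out to be necessary, and it is equivalent to a single inequality for the numbers $\delta(E)$. The theorem and the conjecture of \cite{BML} follow, and so does the theorem of \cite{GM} without the irreducibility assumption.

In Section \ref{number} we count the fibrations of a normal affine surface. If their number is finite, it is $0$, $6$ or a power of $2$ (Theorem \ref{count}).

The cyclic quotients in our list are familiar from the classification of surfaces with $ML(S)=\C$ and finite class group (\cite{MM}; \cite{FKZ}, Proposition 3.1). The description of a multiple fiber through a cyclic covering is standard (see \cite{Fi}). Our choice of a completion in Lemma \ref{NF} is a form of the Noether--Fano argument of the log Sarkisov program (\cite{BM}, \cite{DL}). We use these ideas, but not the theorems of these papers.

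Throughout, $S$ is a normal complex affine surface, $\mu_m$ is the group of $m$-th roots of unity, $\Delta\subset\BP^1\times\BP^1$ is the diagonal, and $\equiv$ denotes numerical equivalence of $\BQ$-divisors. Our general reference for fibrations is \cite{Mi2}, Ch.~3.

\section{Properties of $\C$-fibrations}\label{prop}

\begin{Definition}
A $\C$-fibration of $S$ is a dominant morphism $\pi:S\to B$ to a smooth projective curve with general fiber isomorphic to $\C$. It need not be surjective. Fibrations with the same general fibers are identified.
\end{Definition}

Such a fibration is trivial over a dense open subset of $B$, the components of each fiber are pairwise disjoint, and $S$ has only cyclic quotient singularities (\cite{Mi1}, \cite{Mi2}).

\begin{property}\label{extend}
A $\C$-fibration of an open subset of $S$ extends to a $\C$-fibration of $S$.
\end{property}

\begin{proof}
A general fiber is closed in $S$, for otherwise its closure would be a complete curve. So the closures of general fibers are disjoint. Hence the rational map from $S$ has no indeterminacy points, and its general fibers are unchanged.
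\end{proof}

\begin{Definition}\label{standard}
The following fibered surfaces are called standard.
\begin{enumerate}
\item[I.] $T_{m,q}=\C^2_{x,w}/\mu_m$, where $m\ge1$, $\gcd(q,m)=1$ and $\zeta(x,w)=(\zeta x,\zeta^qw)$. The fibration is $t=x^m$.
\item[II.] $Y_{s,n,q}=\{xy=w^s-1\}/\mu_{m}$, where $m=sn$, $s\ge2$, $\gcd(q,s)=1$ and $\zeta(x,y,w)=(\zeta x,\zeta^{-1}y,\zeta^{nq}w)$. The fibration is $t=x^m$.
\item[III.] $Q_G=(\BP^1\times\BP^1\setminus\Delta)/G$, where a finite non-cyclic group $G\subset PGL_2(\C)$ acts diagonally. The fibration is the first projection onto $\BP^1/G$.
\end{enumerate}
\end{Definition}

\begin{property}\label{stand}
A surface of type I or II has infinitely many $\C$-fibrations over $\C$, its $ML$ invariant is $\C$, and its smooth locus has cyclic fundamental group. A surface of type III has at least two $\C$-fibrations. The smooth standard surfaces are $\C^2$ and $Y_{s,1,q}$.
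\end{property}

\begin{proof}
For types I and II choose $j\ge1$ congruent modulo $m$ to the weight of $w$, and put $w_c=w+cx^j$ for $c\in\C$. In type I the functions $w_c^m$ define distinct fibrations. In type II put $y_c=(w_c^s-1)/x$. The map $(x,y,w)\mapsto(x,y_c,w_c)$ is an equivariant automorphism, so $y_c^m$ defines a fibration. If $c$ and $c'$ give the same fibration, then $y_{c'}$ is an affine function of $y_c$, and the coefficients of $w^s$ and $w^{s-1}$ show that $c=c'$. Fibrations over $\C$ come from $\C^+$-actions, so $ML=\C$. In type III we have the second projection.

All the actions are free outside a finite set, so the singular points of the quotient are the images of the points with non-trivial stabilizer. Such points are absent only for $m=1$ in type I and $n=1$ in type II. Finally, the smooth surface $\{xy=w^s-1\}$ contains $\C^2$ as an open subset. So both it and $\C^2$ are simply connected, and they remain so when a finite set is removed.
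\end{proof}

Let now $\pi:S\to\BP^1$ be a $\C$-fibration. By a \emph{completion} we mean a projective surface $W\supset S$, smooth along $D=W\setminus S$, such that $D$ has simple normal crossings and $\pi$ extends to a morphism of $W$. Let $F$ be a general fiber and $W_a$ the fiber over $a$. The divisor $D$ is connected. It has one horizontal component $H$, which is a section.

Choose at least one component in each fiber $W_a$, and contract all the others by a morphism $h:W\to X$. On a resolution of $W$ this amounts to contracting proper parts of fibers of a $\BP^1$-fibration. So $X$ exists as a normal projective surface with rational singularities (\cite{Ar}), and it is $\BQ$-factorial.

\begin{Definition}
We call $X$ a model of $\pi$. It is minimal if all its fibers are irreducible. We put $D_X=h_*D$ and keep the names $H$, $F$, $E$ for the images of these curves.
\end{Definition}

\begin{property}\label{model}
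The surface $X\setminus D_X$ is obtained from $S$ by deleting the components of fibers which were not chosen. If $D_X=H$, then $H$ is ample.
\end{property}

\begin{proof}
Every curve in $W$ meets $D$. So the union of $D$ and the contracted curves is connected, and its image is $D_X$. This proves the first claim. If $D_X=H$, then $H$ meets every other curve. A non-constant $g\in\CO(S)$ has divisor $\Gamma-kH$ with $\Gamma>0$ not containing $H$ and $k>0$. Hence $kH^2=\Gamma\cdot H>0$.
\end{proof}

\begin{Definition}
Let $E$ be a component of $W_a$. Let $\Xi_E$ be the unique $\BQ$-divisor supported on the other components of $W_a$ such that $K_W+H+\Xi_E$ has zero intersection with each of them. We put $\delta(E)=\Xi_E\cdot H$.
\end{Definition}

Let $X$ be a minimal model with fibers $m_aE_a$. Then $h^*(K_X+H)=K_W+H+\sum\Xi_{E_a}$, so the $\delta(E_a)$ are the coefficients of the different on $H$, and
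\begin{equation}\label{adj}
(K_X+H)\cdot H=-2+\sum_a\delta(E_a).
\end{equation}
A fiber with $m_a=1$ is an integral curve of arithmetic genus $0$, so $X$ is a $\BP^1$-bundle near it. The next lemma describes the other fibers.

\begin{Lemma}\label{local}
Let $X$ be a minimal model, $t$ a coordinate on $\BP^1$, and $mE$ the fiber over $t=0$. Let $V\subset\C_t$ be a Zariski neighborhood of $0$ over which all other fibers are reduced, and let $U$ be the part of $X\setminus H$ over $V$. Write $\CO(U)[1/t]=\CO(V)[1/t][z]$ and put $k=\ord_E(dt\wedge dz)$.

Then $\delta(E)\ge1-1/m$, and $\delta(E)=0$ if $m=1$. Moreover, $\delta(E)<1$ if and only if $U$ is isomorphic over $V$ to the part over $V$ of a surface of type I or II. In these cases
\begin{align*}
\delta(E)&=1-\frac1m,& k&\equiv-1-q \pmod m &&\text{for }T_{m,q},\\
\delta(E)&=1-\frac1{s^2n},& k&\equiv-nq \pmod m &&\text{for }Y_{s,n,q}.
\end{align*}
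\end{Lemma}

We will then say that $E$ has type I or type II respectively.

\begin{proof}
The surface $U$ is affine because $H$ is relatively ample. Let $x^m=t$, let $A=\CO(V)[x]$, and let $\tilde R$ be the integral closure of $\CO(U)$ in $\C(x,z)$. The group $\mu_m$ acts through $x$, with ring of invariants $\CO(U)$. Since $\ord_Et=m$, the covering is unramified over the general point of $E$. So the curves over $E$ define valuations $v_1,\dots,v_s$ with $v_i(x)=1$. They are permuted transitively by $\mu_m$, and
\begin{equation}\label{ring}
\tilde R=\{g\in A[1/x][z]:\ v_i(g)\ge0\text{ for all }i\}.
\end{equation}

Fix $i$ and start with $w=z/x^{v_i(z)}$. If $w$ is equal to a constant $c$ on the $i$-th curve, replace it by $(w-c)/x^{v_i(w-c)}$. This decreases the order of $dx\wedge dw$ along the curve. That order is non-negative, so the process stops. We obtain a function
$$w_i=(z-\vp_i)/x^{r_i}$$
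which is non-constant on the curve, where $\vp_i$ is a Laurent polynomial in $x$ with exponents less than $r_i$. Then $v_i(\sum g_j(x)w_i^j)=\min_j\ord g_j$, where $\ord$ is the order at $x=0$. In particular
\begin{equation}\label{gauss}
v_i(z-\psi)=\min(r_i,\ord(\vp_i-\psi))\quad\text{for }\psi\in\C(x).
\end{equation}
Thus $v_i$ and the pair $(\vp_i,r_i)$ determine each other. So all $r_i$ equal one number $r$, and the $\vp_i$ are the distinct conjugates of $\vp_1$. The form $dx\wedge dw_i$ has order $0$ along the curve, whence $k=m-1+r$.

By \eqref{ring}, $\tilde R\subset A[w_i]$. Therefore
\begin{equation}\label{section}
\text{if $\psi\in A[1/x]$ and $\ord(\psi-\vp_i)\ge r$, then $z\mapsto\psi$ maps $\tilde R$ into $A$.}
\end{equation}
In other words, the curve $z=\psi(x)$ reaches the fiber over $0$ inside $U$, and not on $H$.

Put
$$P=\prod_{j=1}^s(z-\vp_j)\in\C(t)[z],\qquad \lambda=\sum_{j=2}^s\bigl(r-\ord(\vp_1-\vp_j)\bigr).$$
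Each term of $\lambda$ is at least $1$, and $\ord_EP=sr-\lambda$. The form $\theta=(dt\wedge dz)^{\otimes s}/P$ has order $s(m-1)+\lambda$ along $E$ and order $-s$ along $H$. By \eqref{section}, the horizontal curve $P=0$ misses the point $H\cap E$. So near this point $\theta^{\otimes m}/t^{s(m-1)+\lambda}$ has divisor $-smH$, and near its preimage in $W$ it has divisor $-sm(H+\Xi_E)$. Its residue on $H$ therefore has a pole of order $sm\,\delta(E)$ at $t=0$. But this residue is $\pm dt^{\otimes sm}/t^{s(m-1)+\lambda}$. Hence
\begin{equation}\label{delta}
\delta(E)=1-\frac1m+\frac{\lambda}{sm}.
\end{equation}
This gives the first two claims. It also shows that $\delta(E)$ does not depend on $W$, and that $\delta(E)<1$ if and only if $\lambda<s$.

Subtracting from $z$ a Laurent polynomial in $t$, we may assume that no exponent in $\vp_1$ is divisible by $m$. If $s=1$, then $\vp_1=0$, $\lambda=0$ and $\tilde R=A[w]$ with $w=z/x^r$. The weight of $w$ is $q=-r$. It is prime to $m$ because the covering is unramified along $x=0$. This is type I.

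Let $s\ge2$, and let $cx^e$ be the lowest term of $\vp_1$. It has at least two conjugates, and each of them is the lowest term of the same number of the $\vp_j$. So $\ord(\vp_1-\vp_j)=e$ for at least $s/2$ values of $j$, and
$$\lambda\ge(s-1)+\frac s2(r-e-1).$$
Thus $\lambda<s$ forces $r=e+1$. Then $\vp_1=cx^e$ and $\lambda=s-1$. Counting conjugates we get $m=sn$ and $e=-nq$ with $\gcd(q,s)=1$. Put $w=z/(cx^e)$ and $y=(w^s-1)/x$. The ring $A[w,y]$ is normal, it becomes $A[1/x][z]$ when $x$ is inverted, and the components of $x=0$ define exactly the valuations $v_i$. So it equals $\tilde R$. This is type II.

Conversely, for type I we have $s=1$. For type II the invariant coordinate $z=x^{-nq}w$ gives $\vp_1=x^{-nq}$ and $r=1-nq$. In both cases $\lambda=s-1$, and the values of $\delta(E)$ and $k$ follow.
\end{proof}

\begin{Remark}\label{disc}
Let $E$ have type I, and let $z$ be any coordinate on the generic fiber of $X\setminus H$. Shrinking $V$ if necessary, we can use this $z$ in the proof above. Then $c=\vp_1$ lies in $\C(t)$. We call $c$ the center and $\rho=r/m$ the exponent of $E$. Note that $\rho\equiv-q/m$ modulo $\BZ$. By \eqref{gauss}, for $c'\in\C(t)$,
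$$\ord_E(z-c')=m\min(\rho,\ord_{t=0}(c-c')).$$
By \eqref{section}, the section $z=c'$ meets $E\setminus H$ whenever $\ord_{t=0}(c-c')\ge\rho$.
\end{Remark}

\section{Surfaces with two fibrations}\label{two}

\begin{Theorem}\label{main}
Let $\pi:S\to B$ be a $\C$-fibration of a normal affine surface. Then $S$ has a $\C$-fibration different from $\pi$ if and only if deleting finitely many components of fibers of $\pi$ turns $(S,\pi)$ into a standard fibered surface.
\end{Theorem}

The condition is sufficient by Properties \ref{extend} and \ref{stand}. For the converse the plan is as follows. A general fiber of the second fibration selects a minimal model of $\pi$ on which the sum in \eqref{adj} is less than $2$. With at most two special fibers this leads to type I or II. With three, we get a bound on $H^2$ which leaves only type III.

We will use only the following condition on a curve $C$ in a completion $W$ of $\pi:S\to\BP^1$:
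\begin{equation}\label{star}
\begin{gathered}
C\text{ is irreducible},\quad C\not\subset D,\quad C^2\ge0,\quad N=C\cdot F>0,\\
(K_W+D)\cdot C+\frac{C^2}{N}<0.
\end{gathered}
\end{equation}
Put $M=C/N$, and $M_X=h_*M$ for a model $X$. Both divisors are nef.

\begin{Lemma}\label{NF}
Assume \eqref{star}. Then there are a minimal model $X$, with fibers $m_aE_a$, and a number $\eta>0$ such that
$$K_X+D_X+M_X\equiv-\eta F,$$
and $\delta(E_a)<1$ whenever $E_a\not\subset D$.
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{NF}]
The divisor $K_W+D+M$ has degree $0$ on $F$. So it is $\BQ$-linearly equivalent to a combination $\sum c_EE$ of components of fibers. Let $m_E$ be the multiplicity of $E$ in its fiber. In each $W_a$ choose a component $E_a$ for which $c_E/m_E$ is smallest, and take it in $D$ if the minimum is attained in $D$. Subtracting multiples of fibers, we get
$$K_W+D+M\equiv-\eta F+Z,$$
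where $Z\ge0$ is vertical and contains no $E_a$. If $E_a\not\subset D$, then every component of $D$ in $W_a$ has a positive coefficient in $Z$. Intersecting with $C$ and using \eqref{star}, we find $\eta>0$.

Let $h:W\to X$ be the model given by the $E_a$. Since $h_*Z=0$, we have $K_X+D_X+M_X\equiv-\eta F$. Numerically equivalent $h$-exceptional divisors are equal, so
$$K_W+D+M=h^*(K_X+D_X+M_X)+Z.$$
Let $E_a\not\subset D$. Near $W_a$ this equality reads
$$\Xi_{E_a}=(D-H)-Z-(h^*M_X-M).$$
The divisor $h^*M_X-M$ is effective, so all coefficients of $\Xi_{E_a}$ are less than $1$. The section $H$ meets exactly one component of $W_a$, with intersection number $1$. Hence $\delta(E_a)<1$.
\end{proof}

\begin{Lemma}\label{plat}
Let $X$ be a minimal model with $D_X=H$ and with at least three multiple fibers. Put $\ep=-(K_X+H)\cdot H$ and assume that $H^2<2\ep$. Then
$$(X,H)\cong(\BP^1\times\BP^1,\Delta)/G$$
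for a finite non-cyclic group $G$ acting diagonally, and $\pi$ is the first projection. There are exactly three multiple fibers, all of type I. If $m_1,m_2,m_3$ are their multiplicities, then
$$K_X+2H\equiv0,\qquad H^2=\frac1{m_1}+\frac1{m_2}+\frac1{m_3}-1=\frac2{|G|}.$$
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{plat}]
By Property \ref{model}, $H^2>0$. So $\ep>0$, and $\sum\delta(E_a)<2$ by \eqref{adj}. A multiple fiber contributes at least $1/2$ to this sum. Hence there are exactly three of them, and each has $\delta<1$. By Lemma \ref{local} their contributions are $1-1/d_i$ with integers $2\le d_1\le d_2\le d_3$, and $\ep=\sum1/d_i-1$. So $(d_1,d_2,d_3)$ is $(2,2,d)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$.

The divisor of a form $dt\wedge dz$ is $-2H+\sum k_aE_a$. Thus $K_X+2H\equiv\kappa F$ with $\kappa=\sum k_a/m_a$. Intersecting with $H$ gives $\kappa=H^2-\ep$, and therefore
\begin{equation}\label{small}
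|\kappa|<\ep.
\end{equation}
A change of $t$ and $z$ multiplies the form by an element of $\C(t)$. So Lemma \ref{local} gives each $k_a/m_a$ modulo $\BZ$. This class is $0$ for a reduced fiber and for a double fiber of type I, and it is $-q/s$ for a fiber of type II.

Suppose that there is a fiber of type II. It has $d=s^2n\ge4$, so it is the third fiber, and the other two have type I. If $(d_1,d_2)=(2,2)$, then $|\kappa|\ge1/s>1/(s^2n)=\ep$. If $(d_1,d_2)=(2,3)$, then $d_3=4$, $s=2$ and $\kappa\in\frac12+\frac13\BZ$, so $|\kappa|\ge1/6>1/12=\ep$. Both cases contradict \eqref{small}. Hence all three fibers have type I, and $d_i=m_i$.

Let $\BP^1\to\BP^1$ be the Galois covering branched over the three points with indices $m_i$. Its group $G$ is not cyclic and has order $2/\ep$. Let $\tilde X$ be the normalization of the pull-back of $X$, so that $X=\tilde X/G$. Near a branch point the covering is analytically $t=x^{m_i}$. So, by Lemma \ref{local}, all fibers of $\tilde X$ are reduced and irreducible, and $\tilde X$ is a Hirzebruch surface $\mathbb F_e$. The pull-back $\tilde H$ of $H$ is an ample $G$-invariant section with $\tilde H^2=|G|H^2<4$.

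Let $\Sigma$ be a section with $\Sigma^2=-e$. Then $\tilde H^2=e+2\tilde H\cdot\Sigma$, so $\tilde H\cdot\Sigma=1$ and $e\le1$. If $e=1$, then $G$ fixes the point $\tilde H\cap\Sigma$ and its image in the base. This is impossible for a non-cyclic group. So $\tilde X=\BP^1\times\BP^1$ and $\tilde H$ has bidegree $(1,1)$. We may take $\tilde H=\Delta$. The group preserves both rulings and $\Delta$, so it acts diagonally. Finally $H^2=2/|G|=\ep$, and $\kappa=0$.
\end{proof}

\begin{Definition}
If $X$ is a model as in Lemma \ref{plat}, we call the open set $X\setminus H\cong Q_G$ of $S$ a frame of $\pi$. Its second projection extends to a fibration $\pi'$ of $S$. We say that $\pi'$ is obtained from $\pi$ by a switch.
\end{Definition}

\begin{Lemma}\label{dich}
Assume \eqref{star}. Then either deleting components of fibers of $\pi$ gives a standard fibered surface of type I or II, or $\pi$ has a frame whose second projection has degree less than $N$ on $C$.
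\end{Lemma}

\begin{proof}[Proof of Lemma \ref{dich}]
Take $X$ from Lemma \ref{NF}. We have $(K_X+D_X)\cdot H=-\eta-M_X\cdot H<0$ and $E_a\cdot H=1/m_a$. So \eqref{adj} gives
$$\sum_{E_a\subset D}\Bigl(\delta(E_a)+\frac1{m_a}\Bigr)+\sum_{E_a\not\subset D}\delta(E_a)<2.$$
Call $a$ special if $E_a\subset D$ or $m_a\ge2$. By Lemma \ref{local}, each term of the first sum is at least $1$, and each special term of the second is at least $1/2$.

Suppose that there are at most two special points. At most one of them has $E_a\subset D$. Choose $t$ so that they lie in $\{0,\infty\}$ and $E_0\not\subset D$. Then $\delta(E_0)<1$. Lemma \ref{local} with $V=\C$ and Property \ref{model} give the first alternative.

Suppose that there are at least three special points. Then the first sum is empty, so $D_X=H$. As above, $K_X+2H\equiv\kappa F$ with $\kappa=H^2-\ep$. Hence $M_X\equiv H-(\kappa+\eta)F$, and
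$$0\le M_X^2=2\ep-H^2-2\eta.$$
So Lemma \ref{plat} applies, and $\kappa=0$. A general fiber $F'$ of the second projection has $F'\cdot H=1$ and $F'\cdot F=|G|$. The degree of this projection on $C$ is $NM_X\cdot F'=N(1-\eta|G|)<N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
It remains to prove necessity. A general fiber of a second fibration dominates $B$, so $B\cong\BP^1$. Take a completion on which both fibrations are morphisms. A general fiber $C$ of the second one has $C^2=0$, $K_W\cdot C=-2$ and $D\cdot C=1$. Thus \eqref{star} holds, and we apply Lemma \ref{dich}.
\end{proof}

\section{$GML$ invariant of a smooth surface}\label{smooth}

For a fibration $\pi:S\to\BP^1$ and a point $a\in\BP^1$ put
$$\delta_a=\min\bigl(\{1\}\cup\{\delta(E):\ E\text{ is a component of }\pi^{-1}(a)\subset S\}\bigr).$$
Thus $\delta_a=1$ for an empty fiber, and $\delta_a=0$ exactly when the fiber has a reduced component.

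\begin{Theorem}\label{gml}
Let $S$ be a smooth affine surface. If $S$ has no $\C$-fibration, then $GML(S)=\C(S)$. If $\pi:S\to B$ is a $\C$-fibration, then the following conditions are equivalent:
\begin{enumerate}
\item $GML(S)=\C$;
\item $S$ has an affine open subset $U$ with $ML(U)=\C$;
\item deleting components of fibers of $\pi$ gives the standard fibered surface $\C^2$ or $Y_{s,1,q}$;
\item $B\cong\BP^1$ and $\sum_{a\in\BP^1}\delta_a<2$.
\end{enumerate}
If they fail, then $GML(S)=\C(B)$.
\end{Theorem}

\begin{proof}[Proof of Theorem \ref{gml}]
Every $\C$-fibration $\pi:S\to B$ gives a $glnd$ with kernel $\C(B)$. Indeed, choose a non-constant $f\in\C(B)$ such that $\pi$ is trivial over the set $B_0$ where $f$ is finite. Then $\CO(S)[f]=\CO(\pi^{-1}(B_0))=\CO(B_0)[z]$, and we take $\partial/\partial z$.

Conversely, let $\partial\ne0$ be a $glnd$. Its kernel is the function field of a curve $B'$. The rational map $S\dashrightarrow B'$ may have base points in $S$, so it needs separate attention. Take a smooth projective $W\supset S$ with simple normal crossing boundary $D$, such that the map is regular along $D$. Resolve the remaining base points by blow-ups $W'\to W$. Let $C'\subset W'$ be a general fiber, $C$ its image in $W$, and $\nu_i$ the multiplicities of $C$ at the centers of the blow-ups.

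A general orbit of $\partial$ on $\operatorname{Spec}\CO(S)[f]$ maps birationally to $C\cap S$. So $C'\cong\BP^1$ meets $D$ at one point, and the intersection is transversal because $C'$ is general. Hence
$$(K_W+D)\cdot C=-1-\sum\nu_i,\qquad C^2=\sum\nu_i^2.$$
In particular $S$ has logarithmic Kodaira dimension $-\infty$. By the theorem of Miyanishi, Sugie and Fujita (\cite{MS}, \cite{Fu}) such a surface contains a cylinder, so it has a $\C$-fibration. This proves the first claim.

Now let $\pi$ be given and suppose that $GML(S)\ne\C(B)$. Then we can choose $\partial\ne0$ whose kernel does not contain $\C(B)$. The curve $C$ dominates $B$, so $B\cong\BP^1$. We may take $W$ to be a completion of $\pi$. The multiplicity of $C$ at a point is at most its intersection number $N$ with the fiber through that point, and multiplicities do not increase under blow-ups. So $\nu_i\le N$, and
$$(K_W+D)\cdot C+\frac{C^2}N=-1-\sum\nu_i\Bigl(1-\frac{\nu_i}N\Bigr)<0.$$
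Since $S$ is smooth, Lemma \ref{dich} and Property \ref{stand} give (3). This proves (1)$\Rightarrow$(3) and the last claim.

The implication (3)$\Rightarrow$(2) is Property \ref{stand}. If (2) holds, then $S$ has two distinct fibrations by Property \ref{extend}. Their fields are distinct, algebraically closed in $\C(S)$, and of transcendence degree $1$. They intersect in $\C$, which gives (1).

If (3) holds, then $\delta_a=0$ for $a\ne0,\infty$ and $\delta_0<1$ by Lemma \ref{local}, so (4) holds. Assume (4). Since $S$ is smooth, Lemma \ref{local} shows that each $\delta_a$ is $0$, $1$, or $1-1/s^2\ge3/4$. So at most two of them are non-zero. We may assume that $\delta_a=0$ for $a\ne0,\infty$ and that $\delta_0<1$. Choose a component with $\delta<1$ over $0$ and a reduced component over each other point of $\C$. Then Lemma \ref{local} with $V=\C$ gives (3).
\end{proof}

Since a non-zero $\delta_a$ is at least $3/4$, we obtain the theorem of \cite{GM} for arbitrary fibers.

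\begin{cor}
Let $S$ be smooth. If three fibers of $\pi:S\to\BP^1$ have no reduced component (empty fibers included), then $GML(S)=\C(\pi)$.
\end{cor}

We turn to the surfaces of \cite{BML}, Conjecture 1. Say that a completed fiber is a fork with arm $l\ge0$ if it has the form
$$A_1+A_3+2(A_2+A_4+\dots+A_{3+l}+E).$$
Here the $A_i$ are $(-2)$-curves in $D$, the curves $H,A_1,A_2,A_3$ form a chain, and so do $A_2,A_4,\dots,A_{3+l},E$. Only $E$ meets $S$. The surface of \cite{BML}, Theorem 1, has two forks with arm $3$ (\cite{BML}, Lemma 3), and the conjecture concerns other lengths of the arms.

\begin{cor}
Let $S$ be smooth, and let $b:S\to\BP^1$ be a $\C$-fibration whose fibers over $0$ and $\infty$ are forks with arms $l_0$ and $l_\infty$. If $l_0,l_\infty\ge1$, then $GML(S)=\C(b)$. If one of the arms is $0$ and all other fibers have reduced components, then $GML(S)=\C$.
\end{cor}

\begin{proof}
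For a fork with arm $l$ we have $K_W\cdot A_i=0$, and one checks that
$$\Xi_E=\frac{l+3}4A_1+\frac{l+1}4A_3+\frac{l+1}2A_2+\sum_{j=1}^{l}\frac{l+1-j}2A_{3+j}$$
satisfies $(H+\Xi_E)\cdot A_i=0$ for all $i$. So $\delta(E)=(l+3)/4$. Now apply condition (4).
\end{proof}

Thus the conjecture holds whenever both arms are present, and it is not necessary to assume that $S$ has no $\C^+$-actions.

\section{The number of fibrations of a normal surface}\label{number}

By Theorem \ref{main} and Property \ref{stand}, a smooth affine surface with two $\C$-fibrations has infinitely many. On singular surfaces type III brings new possibilities.

\begin{Theorem}\label{count}
A normal affine surface has infinitely many $\C$-fibrations if and only if it has an affine open subset $U$ with $ML(U)=\C$. Otherwise the number of its $\C$-fibrations is $0$, $6$, or $2^p$ with $p\ge0$. All these numbers occur.
\end{Theorem}

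We will identify the switches with the reflections in the walls of a chamber of a finite reflection group. For this we need the intersection numbers in a reducible fiber.

\begin{Lemma}\label{inter}
Let $X$ be a model with $D_X=H$ whose fiber over $t=0$ is $\sum_{i=1}^pm_iE_i$, where $p\ge2$. Suppose that each $E_i$ has type I, with center $c_i$ and exponent $\rho_i$, and that $\ord_{t=0}(c_i-c_j)=\sigma$ for all $i\ne j$. Then $\ell_i=\rho_i-\sigma>0$. With $n=\sum1/\ell_i$ we have, for $i\neq j$,
$$H\cdot E_i=\frac1{nm_i\ell_i},\qquad E_i\cdot E_j=\frac{H\cdot E_i}{m_j\ell_j},\qquad E_i^2=\frac{H\cdot E_i-1/m_i}{m_i\ell_i}.$$
The contraction of $E_2,\dots,E_p$ increases $H^2$ by $\ell_1-1/n$.
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{inter}]
Let $\Gamma_j$ be the section $z=c_j$. By Remark \ref{disc} it meets the fiber at a point of $E_j\cap S$, and this point lies on no other component. If $\sigma\ge\rho_i$, the same remark would make $\Gamma_j$ meet $E_i\cap S$ for $j\ne i$. So $\ell_i>0$.

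Near the fiber, the divisor of $(z-c_j)/t^\sigma$ is $\Gamma_j-H+m_j\ell_jE_j$. Hence
$$m_j\ell_j\,E_j\cdot E_i=H\cdot E_i-\Gamma_j\cdot E_i,$$
where $\Gamma_j\cdot E_i$ is $1/m_i$ for $j=i$ and $0$ otherwise. Divide by $\ell_j$ and sum over $j$. The left side becomes $F\cdot E_i=0$, which gives $H\cdot E_i$, and the other two formulas follow. The divisor
$$H+\ell_1\sum_{j>1}m_jE_j\equiv H-m_1\ell_1E_1+\ell_1F$$
is orthogonal to $E_2,\dots,E_p$. So it is the pull-back of $H$ under their contraction. Its intersection with $H$ is $H^2-1/n+\ell_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
An affine open subset with $ML=\C$ has two fibrations over affine curves. By Theorem \ref{main} it contains a surface of type I or II, because the fibration of type III is surjective onto $\BP^1$. Then $S$ has infinitely many fibrations by Properties \ref{extend} and \ref{stand}.

From now on assume that $S$ has at least two fibrations and no open subset of type I or II. Apply Lemma \ref{dich} repeatedly, with $C$ a general fiber of a fixed fibration. The degree $N$ decreases until it becomes $0$. So every fibration has a frame, and any two fibrations are joined by a chain of switches.

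\medskip
{\bf Step 1. The frames of one fibration.} The stabilizer of a point of $\BP^1\times\BP^1\setminus\Delta$ acts on the two factors with inverse eigenvalues. So a fiber of multiplicity $m$ in a frame has type I with $q=-1$, and its exponent is $1/m$ modulo $\BZ$. If $m\ge2$, it contains exactly one singular point of $S$, of type $A_{m-1}$.

Suppose that two frames of $\pi$ have different components $E_1,E_2$ over some point. In the notation of Lemma \ref{inter} we may assume $\ell_1\ge\ell_2$. Add $E_2$ to the frame $Q_G$ which contains $E_1$. On the resulting model, Property \ref{model} and Lemmas \ref{plat} and \ref{inter} give
$$0<H^2=\frac2{|G|}-\frac{\ell_1^2}{\ell_1+\ell_2}\le\frac12-\frac{\ell_1}2.$$
So $0<\ell_i<1$. Since $\ell_i\equiv1/m_i$ modulo $\BZ$, we get $\ell_i=1/m_i$ and $m_i\ge2$. In particular $\sigma=\rho_1-1/m_1$ is determined by $E_1$ alone. Hence Lemma \ref{inter} applies to all the components of a fiber which occur in frames, taken together.

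Let $S_\pi$ be the union of all frames of $\pi$, and let $X$ be the model with $X\setminus H=S_\pi$. By what we have just shown, all its fibers but three are reduced and irreducible, and in the remaining three all multiplicities are at least $2$. Let $n_1,n_2,n_3$ be the sums of the multiplicities in these three fibers. Lemmas \ref{plat} and \ref{inter} give
$$0<H^2=\frac1{n_1}+\frac1{n_2}+\frac1{n_3}-1.$$
A reducible fiber has $n_i\ge4$, so there is at most one. We take it to be the third fiber, write that fiber as $\sum_{i=1}^pm_iE_i$, and put $n=n_3$. Either $p=1$, or $(n_1,n_2,n_3)$ is one of
\begin{equation}\label{list}
(2,\,2,\,m_1+\dots+m_p),\qquad(2,\,3,\,2+2),\qquad(2,\,3,\,2+3).
\end{equation}
In all cases
\begin{equation}\label{numbers}
H\cdot E_i=\frac1n,\qquad E_i\cdot E_j=\frac1n\quad(i\ne j),\qquad E_i^2=\frac1n-\frac1{m_i}.
\end{equation}
There are exactly $p$ frames, one for each $E_i$. Let $X_i$ be the corresponding minimal models. The divisor $K_X+2H$ is numerically a combination of the $E_i$, and its image on each $X_i$ is numerically trivial. Therefore $K_X+2H\equiv0$.

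\medskip
{\bf Step 2. The effect of a switch.} Let $\pi'$ be the second projection of $X_1$. It is a morphism on $W$ and on $X$, and $X$ is a model of $\pi'$ as well. The curves $E_2,\dots,E_p$ are contracted to the point $H\cap E_1$ of $X_1$. So they lie in one fiber of $\pi'$, together with one more curve $E_1'$, which has multiplicity $m_1$. The two other multiple fibers of $\pi'$ on $X$ are irreducible and of type I.

For $j\ge2$ contract all components of this fiber except $E_j$. We get a minimal model of $\pi'$ with $K+2H\equiv0$, so that $\ep=H^2>0$. If $E_j$ were reduced in it, there would be only two multiple fibers, and deleting one of them would give a surface of type I by Lemma \ref{local}. So there are three multiple fibers, and by Lemma \ref{plat} we have a frame of $\pi'$.

Thus $S_\pi\subset S_{\pi'}$. Since $\pi$ is obtained from $\pi'$ by a switch, $S_\pi=S_{\pi'}$. The multiplicity of $E_j$ is the same for $\pi$ and $\pi'$, because it is determined by the singular point of $S$ on $E_j$. So \eqref{numbers} holds for $E_1',E_2,\dots,E_p$ with the same numbers.

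\medskip
{\bf Step 3. The count.} The classes of $H,E_1,\dots,E_p$ form a basis of the real N\'eron--Severi space of $X$. By the Hodge index theorem, $H^\perp$ is a Euclidean space for the intersection form taken with the opposite sign. The orthogonal projections $e_i$ of the $E_i$ form a basis of it. By \eqref{numbers},
$$\langle e_i,e_j\rangle=\gamma\quad(i\ne j),\qquad\langle e_i,e_i\rangle=\gamma+\frac1{m_i},\qquad\text{where }\gamma=\frac1{n^2H^2}-\frac1n.$$
In the three cases \eqref{list} we find $\gamma=0$, $1/2$ and $1$. So the cone spanned by the $e_i$ is respectively an orthant, a plane angle of $60^\circ$, and a plane angle of $45^\circ$. For $p=1$ it is a half-line. In each case the cone is a fundamental chamber of the group $\mathcal R$ generated by the reflections in its walls. The order of $\mathcal R$ is respectively $2^p$, $6$, $8$ and $2$.

By Step 2, every fibration of $S$ is a morphism of $X$ with section $H$. It is determined by the numerical class of its fiber, hence by the projection of this class to $H^\perp$. For $\pi$ this projection is $f=\sum m_ie_i$, an interior point of the chamber.

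The projection $e_1'$ of $E_1'$ has the same length as $e_1$ and the same products with $e_2,\dots,e_p$. It differs from $e_1$ because $\pi'\ne\pi$. So $e_1'$ is the mirror image of $e_1$ in the span of $e_2,\dots,e_p$. The same holds for every switch of every fibration. Since all fibrations are joined by switches, they correspond bijectively to the points of the orbit $\mathcal Rf$. Their number is $|\mathcal R|$.

\medskip
The surfaces $\C^*\times\C^*$ and $\C^*\times\C$ have $0$ and $1$ fibrations. The remaining values are realized in the next example.
\end{proof}

\begin{Example}
Let $m=2$ and $p\ge1$, or let $m=3$ and $p=2$. In $\BP^2\supset\C^2_{t,z}$ blow up the common point of the lines $t=\mathrm{const}$, and call the exceptional curve $H$. Then blow up the ideals
$$(t+1,\,z^2),\qquad(t-1,\,z^m),\qquad\Bigl(t,\ \prod_{i=1}^p(z-i)^2\Bigr).$$
The resulting surface $W$ is normal. The proper transforms $L_1,L_2,L_3$ of the lines $t=-1,1,0$ lie in its smooth locus. We have $H^2=-1$ and $L_i^2=-n_i$, where $(n_1,n_2,n_3)=(2,m,2p)$. Put $D=H+L_1+L_2+L_3$ and $S=W\setminus D$.

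There is no complete curve in $S$. Indeed, all vertical curves meet $D$. A horizontal curve disjoint from $H$ has an equation $z^d+(\alpha t+\beta)z^{d-1}+\dots=0$. If it misses $L_1$ and $L_2$, then all its roots over $t=\pm1$ vanish, so $\alpha=\beta=0$. If it misses $L_3$, then all its roots over $t=0$ are positive, so $\beta\ne0$.

The divisor $H+\sum L_i/n_i$ is orthogonal to the $L_i$, and its intersection with $H$ is $\sum1/n_i-1>0$. After the coefficients of the $L_i$ are slightly decreased, it is positive on all components of $D$, hence ample. So $S$ is affine, and $t$ is a $\C$-fibration of $S$.

Each of the $p$ components over $t=0$ gives a minimal model with multiple fibers of type I and multiplicities $2,m,2$. On it $H^2=\ep=1/m$, so it gives a frame by Lemma \ref{plat}. Thus $S=S_t$.

Pull $S$ back by the Galois covering of $\BP^1$ with branching indices $2,m,2$ over $-1,1,0$, and normalize. Over the smooth locus of $S$ this is a connected unramified Galois covering with non-cyclic group. By Property \ref{stand}, $S$ has no open subset of type I or II. Step 3 now shows that $S$ has exactly $2^p$ fibrations if $m=2$, and exactly $6$ if $m=3$.
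\end{Example}

\begin{Remark}
Theorems \ref{main} and \ref{count} concern fibrations which are morphisms on $S$. A $glnd$ may also define a pencil with base points. For smooth surfaces such pencils are covered by Theorem \ref{gml}. We make no claim about pencils with base points on singular surfaces.
\end{Remark}

\end{document}
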